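\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}

\title{A Short Proof of the Logarithmic Lower Bound\\
for Metrical Task Systems on Every Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given that the randomized competitive ratio
of \emph{metrical task systems} is $\Omega(\log n)$ on every $n$-point metric
space. This contains the main theorem of Bartal, Bollob\'as and Mendel, in the
sharp form due to Bubeck, Coester and Rabani. The adversary tosses one fair
coin for each subtree of a hierarchical subspace. Its analysis adds the
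subtrees one at a time, and needs no case distinction on their sizes and no
tail estimates. The corresponding bound for the $K$-server problem follows.
\end{abstract}

\section{Introduction}

This paper concerns lower bounds for randomized online algorithms that hold
regardless of the underlying metric space. We consider two problems.

In a \textsl{metrical task system} (MTS), a model due to Borodin, Linial and
Saks~\cite{BLS92}, an algorithm moves among the $n$ points of a metric space.
Each task puts a price on every point. The algorithm sees the task, chooses a
point, and pays for the trip and for the point. In the \textsl{$K$-server
problem} of Manasse, McGeoch and Sleator~\cite{MMS90}, the algorithm has $K$
servers, must bring one of them to each requested point, and pays for their
movement. In both problems the benchmark is the best solution in hindsight.

When all distances are equal, the randomized competitive ratios are
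$\Theta(\log n)$ and $\Theta(\log K)$ \cite{BLS92,FKLMSY91}. Thus no bound
valid for all spaces can be more than logarithmic. For MTS, Karloff, Rabani
and Ravid~\cite{KRR94} obtained $\Omega(\log\log n)$ in all spaces, and Blum,
Karloff, Rabani and Saks~\cite{BKRS00} obtained
$\Omega(\sqrt{\log n/\log\log n})$. The main theorem of Bartal, Bollob\'as and
Mendel~\cite{BBM06} is the bound $\Omega(\log n/\log^2\log n)$. Bartal,
Linial, Mendel and Naor~\cite{BLMN05} removed one factor of $\log\log n$, and
Bubeck, Coester and Rabani~\cite{BCR23} removed the other.

In this paper we give a short proof of the $\Omega(\log n)$ bound, quoting no
earlier result. Like the previous proofs it has two parts: a Ramsey-type
theorem, which finds a large subspace close to a \emph{hierarchically
well-separated tree} (HST), and a lower bound for such subspaces.

Simple proofs of the first part are known \cite{MN07,NT12,Bar21}. Ours is a
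special case of the fragmentation argument of Naor and Tao~\cite{NT12}, which
builds on the random partitions of \cite{CKR04} and the telescoping product of
Mendel and Naor~\cite{MN07}. We need only $\sqrt n$ points, and separating the
even scales from the odd ones reduces their argument to a few lines.

Our contribution is in the second part. In \cite{BBM06}, a numerical dichotomy
reduces each vertex of the tree to one with two children or with children of
equal size. These cases are analyzed separately, by lower bounds on binomial
tails and correlation inequalities for balls in bins. A further adversary
handles vertices with very many children, and ``flexible'' adversaries
reconcile the task sizes of different levels. The levels must be separated by
a factor $\Omega(\log^2 n)$. The proof in \cite[Section~5]{BCR23} is the
closest to ours and the simplest that we know of. It removes the separation
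requirement, but keeps the dichotomy, the three cases and the binomial
estimates.\footnote{This account of the internal structure of that proof is
from memory. Nothing below depends on it.}

We retain from these works the idea of presenting a randomly chosen subtree
with copies of its own hard sequence, and from \cite{BCR23} the use of short
independent rounds, each expensive for the online algorithm. We choose the
subtrees by \emph{independent} coins and discard none of them. The offline
solution can then be built by adding the children of a vertex one at a time.
It decides when to visit the new child by looking at that child's coins only,
so nothing about the earlier children matters except their expected cost. One
lemma about a single sequence of coins therefore covers all degrees and all
subtree sizes. On the online side, all interaction between the levels is paid
for by one geometric series.

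\paragraph{Outline of the paper.}
Section~\ref{sec:overview} states the main theorem and splits it into its two
parts. Section~\ref{sec:ramsey} finds the subspace. Section~\ref{sec:coin}
proves the lemma on coins, and Section~\ref{sec:hst} defines and analyzes the
adversary, completing the proof. Section~\ref{sec:servers} treats the
$K$-server problem, and Section~\ref{sec:remarks} contains some remarks.

\section{Overview and Definitions}\label{sec:overview}

\begin{definition}
Let $M=(V,d)$ be a finite metric space. A \emph{task} is a function
$c:V\to[0,\infty]$. An algorithm located at $u$ serves it by moving to a point
$v$, possibly $v=u$, at cost $d(u,v)+c(v)$. An \emph{online} algorithm chooses
$v$ without seeing later tasks. For a fixed initial point, $\cost_A(\sigma)$
is the total cost of $A$ on the task sequence $\sigma$, and
$\cost_{\OPT}(\sigma)$ is the least possible total cost. We write $(x,\delta)$
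for the task equal to $\delta$ at $x$ and to $0$ elsewhere.
\end{definition}

\begin{definition}
A randomized online algorithm $A$ is \emph{$r$-competitive} (against oblivious
adversaries) if $\E[\cost_A(\sigma)]-r\cost_{\OPT}(\sigma)$ is bounded above,
uniformly over all sequences $\sigma$ of finite optimal cost.
\end{definition}

Throughout the paper,
\[ \rho(m)=1+e^{-8}\ln m . \]

\begin{theorem}\label{thm:main}
On any metric space with $n$ points, every $r$-competitive randomized MTS
algorithm has $r\ge\rho(\sqrt n)/22=\Omega(\log n)$.
\end{theorem}

The subspaces that we use are the following.

\begin{definition}
A finite metric space $(S,d)$ is \emph{clustered} if, for every integer $j$,
the relation $d(x,y)\le 9^j$ is an equivalence relation on $S$. Its classes
are the \emph{$j$-clusters}. The \emph{children} of a $j$-cluster are the
$(j-1)$-clusters that it contains; there may be just one.
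\end{definition}

A $j$-cluster has diameter at most $9^j$, and every move out of it is longer
than $9^j$. For small $j$ all $j$-clusters are singletons, and for large $j$
the only one is $S$. In the usual terminology, a clustered space is within a
factor $9$ of a $9$-HST.

\begin{theorem}\label{thm:ramsey}
Any metric space with $n$ points has a subspace with at least $\sqrt n$ points
that becomes clustered when all distances are divided by a suitable constant.
\end{theorem}

\begin{theorem}\label{thm:hst}
On a clustered space $S$, every $r$-competitive randomized MTS algorithm has
$r\ge\rho(|S|)/22$.
\end{theorem}

These two theorems imply Theorem~\ref{thm:main}. Indeed, an $r$-competitive
algorithm for $M$ yields one for any subspace $S$: extend each task by $\infty$
outside $S$. Changing the initial point affects only the additive constant,
and scaling distances and tasks together preserves the ratio.

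\section{A Ramsey-type Theorem for Metric Spaces}\label{sec:ramsey}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Let $B_i(x)$ be the closed ball of radius $3^i$ around $x$. For each integer
$i$, independently order the $n$ points uniformly at random, and let $z_i(x)$
be the first point of $B_{i+1}(x)$ in this order. Call $x$ \emph{$i$-good} if
$z_i(x)\in B_i(x)$. This has probability $|B_i(x)|/|B_{i+1}(x)|$, which equals
$1$ for all but finitely many $i$.

For $i$-good points $x$ and $y$,
\begin{equation}\label{eq:equiv}
 d(x,y)\le 2\cdot 3^i \iff z_i(x)=z_i(y).
\end{equation}
From right to left this is the triangle inequality. From left to right, both
$z_i(x)$ and $z_i(y)$ lie in $B_{i+1}(x)\cap B_{i+1}(y)$, so neither precedes
the other.

Let $S_0$ consist of the points that are $i$-good for all even $i$, and $S_1$
of those that are $i$-good for all odd $i$. By \eqref{eq:equiv}, the spaces
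$(S_0,d/2)$ and $(S_1,d/6)$ are clustered. For every $x$,
\[
 \Pr[x\in S_0]\cdot\Pr[x\in S_1]=\prod_i\frac{|B_i(x)|}{|B_{i+1}(x)|}=\frac1n ,
\]
so the two probabilities sum to at least $2/\sqrt n$. Hence
$\E[|S_0|+|S_1|]\ge2\sqrt n$, and in some outcome one of the two sets has at
least $\sqrt n$ points.
\end{proof}

\section{Offline Savings from a Single Coin}\label{sec:coin}

Suppose that an offline algorithm pays $1/r$ per round where it is. In another
place it would pay $0$ or $2/s$, according to a fair coin, and a round trip to
that place costs $2$. The next lemma finds time intervals for which the trip
is worthwhile, even when $s\le r$. Its proof uses the reflected random walk
familiar from queueing~\cite{Lin52} and from the cumulative sum
test~\cite{Pag54}.

\begin{lemma}\label{lem:coin}
Let $r\ge s\ge1$ and $\e=e^{-8(r-s+1)}$. Let $\xi_1,\dots,\xi_T$ be independent
and uniform in $\{0,1\}$, and put $Z_t=1/r-2\xi_t/s$. One can select, as a
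function of $\xi_1,\dots,\xi_T$, disjoint intervals
$I\subseteq\{1,\dots,T\}$, each with $\sum_{t\in I}Z_t\ge3$, whose number $N$
satisfies
\[ \E[N]\ge \e T/r^2-1 . \]
\end{lemma}

\begin{proof}
For $v\ge0$ we have
\begin{equation}\label{eq:calc}
 \ln\frac{1+e^{-v}}2+\frac{2v}{4+v}\ge0 .
\end{equation}
Indeed, the left side vanishes at $0$, and its derivative
$8/(4+v)^2-1/(1+e^v)$ is nonnegative because $8(1+e^v)\ge16+8v+4v^2$.
Put $\lambda=2(r-s+1)\ge2$, so that $\e=e^{-4\lambda}$. For $v=2\lambda/s$ we
have $2v/(4+v)=\lambda/(r+1)$, and \eqref{eq:calc} gives
\begin{equation}\label{eq:moment}
 \E[e^{\lambda Z_t}]=e^{\lambda/r}\,\frac{1+e^{-v}}2
 \ge\exp\Bigl(\frac\lambda r-\frac\lambda{r+1}\Bigr)
 \ge1+\frac2{r(r+1)}\ge1+\frac1{r^2}.
\end{equation}

Keep a running sum of the $Z_t$, restarting it whenever it is not in $(0,3)$.
That is, let $Y_0=0$ and $U_t=Y_{t-1}+Z_t$, and let $Y_t=U_t$ if $0<U_t<3$ and
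$Y_t=0$ otherwise. Whenever $U_t\ge3$, select the interval $\{t'+1,\dots,t\}$,
where $t'<t$ is the last index with $Y_{t'}=0$. The sum over this interval is
$U_t$, and the selected intervals are disjoint.

If $U_t<3$ then $Y_t\ge U_t$. Also $U_t<4$ always, since $Z_t\le1$. Hence
\[
 \E[e^{\lambda Y_t}]+e^{4\lambda}\Pr[U_t\ge3]
 \ge\E[e^{\lambda U_t}]
 =\E[e^{\lambda Y_{t-1}}]\,\E[e^{\lambda Z_t}]
 \ge\E[e^{\lambda Y_{t-1}}]+\frac1{r^2},
\]
where the last step uses \eqref{eq:moment} and $Y_{t-1}\ge0$. Summing over $t$
and using $Y_T<4$, we get $e^{4\lambda}(1+\E[N])\ge T/r^2$.
\end{proof}

\section{An Adversary on HSTs}\label{sec:hst}

Fix a clustered space $S$. The adversary repeats the following random task
sequence.

\begin{definition}
A \emph{$j$-round} on a $j$-cluster $C$ is defined recursively.
\begin{itemize}
\item If $C=\{x\}$, it is the single task $(x,9^j)$.
\item Otherwise, toss a fair coin for each child of $C$. Go through the
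children in a fixed order, and on each child whose coin shows heads, play $18$
consecutive $(j-1)$-rounds.
\end{itemize}
All coins are independent.
\end{definition}

A child thus receives nine rounds on average, each on a scale nine times
smaller. The next two lemmas are proved by induction on $j$, starting at a
level where all clusters are singletons. We begin with the online cost.

\begin{lemma}\label{lem:online}
Suppose that, after any fixed history, a deterministic online algorithm on $S$
is located in a $j$-cluster $C$. Then its expected cost on a fresh $j$-round
on $C$ is at least $9^j/22$.
\end{lemma}

\begin{proof}
If the algorithm serves a task at total cost $a$, moving a distance
$\ell\le a$, define the \emph{$j$-weight} of this step to be
\[ a+18\sum_{i<j:\ 9^i<\ell}9^i , \]
where $i$ ranges over the integers. This is nondecreasing in $j$, and is at
most $a+18\cdot\frac98\ell\le22a$. It therefore suffices to show that the
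expected total $j$-weight of the round is at least $9^j$.

If $C=\{x\}$, the algorithm either pays $9^j$ at $x$ or moves farther than
$9^j$. Otherwise, let $B$ be the child of $C$ in which it starts, and condition
on the coin of $B$ showing heads. Among the $18$ rounds played on $B$, let $Q$
be the number that begin with the algorithm in $B$. Each of these $18$ rounds
is independent of what precedes it. By induction, the expected total
$(j-1)$-weight of the round on $C$ is therefore at least $9^{j-1}\E[Q]$.

If $Q<18$, then the algorithm left $B$ at some step of the round on $C$. That
step has $\ell>9^{j-1}$, so its $j$-weight exceeds its $(j-1)$-weight by
$18\cdot9^{j-1}$. Given heads, the expected total $j$-weight is thus at least
\[ 9^{j-1}\bigl(\E[Q]+18\Pr[Q<18]\bigr)\ge18\cdot9^{j-1}=2\cdot9^j . \]
Heads has probability $1/2$, and weights are nonnegative.
\end{proof}

We turn to the offline cost. For nonempty $G\subseteq S$, let $\opt_G(\sigma)$
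be the least cost of serving $\sigma$ without leaving $G$, with a free choice
of initial point. Tasks $(x,\delta)$ with $x\notin G$ do not affect this
quantity. Cutting a solution in two shows that
\begin{equation}\label{eq:super}
 \opt_G(\sigma\tau)\ge\opt_G(\sigma)+\opt_G(\tau).
\end{equation}

\begin{lemma}\label{lem:offline}
Let $\sigma_T$ consist of $T\ge0$ independent $j$-rounds on a $j$-cluster $C$.
Then $\E[\opt_C(\sigma_T)]\le9^j\,T/\rho(|C|)$.
\end{lemma}

\begin{proof}
This is clear for a singleton. Otherwise, measure costs in units of $9^j$, and
write $F_G(T)=\E[\opt_G(\sigma_T)]$. We show that
\begin{equation}\label{eq:goal}
 F_G(T)\le T/\rho(|G|)\qquad\text{for all }T,
\end{equation}
first when $G$ is a largest child of $C$, and then as the other children are
added to $G$ one at a time.

Let $B$ be any child, and let $\xi_t\in\{0,1\}$ indicate that its coin shows
heads in round $t$. Given $\xi=(\xi_t)_t$, an interval $I$ of rounds contains
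$18\sum_{t\in I}\xi_t$ independent $(j-1)$-rounds on $B$. By induction on $j$,
the interval can be served inside $B$ at conditional expected cost at most
\begin{equation}\label{eq:child}
 \sum_{t\in I}2\xi_t/\rho(|B|).
\end{equation}
Taking $I=\{1,\dots,T\}$ and averaging over $\xi$ proves \eqref{eq:goal} for a
single child.

Now suppose that $G$ is a union of children, including a largest one, that
satisfies \eqref{eq:goal}. Let $B$ be a further child, and put $r=\rho(|G|)$
and $s=\rho(|B|)$, so that $r\ge s\ge1$. Apply Lemma~\ref{lem:coin} to the
coins $\xi$ of $B$. Serve each of the $N$ selected intervals optimally inside
$B$, and each maximal interval of unselected rounds optimally inside $G$.
Joining these solutions takes at most $2N$ moves within $C$, each of cost at
most $1$.

The tasks at points of $G$ are independent of $\xi$. So, given $\xi$, the
unselected intervals have expected cost at most $1/r$ per round, by
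\eqref{eq:goal}. With \eqref{eq:child} for the selected intervals, the
conditional expected cost of our solution is at most
\[
 \frac Tr-\sum_{t\text{ selected}}\Bigl(\frac1r-\frac{2\xi_t}s\Bigr)+2N
 \le\frac Tr-N .
\]
Consequently, with $\e=e^{-8(r-s+1)}$,
\[
 F_{G\cup B}(T)\le\Bigl(\frac1r-\frac\e{r^2}\Bigr)T+1\le\frac T{r+\e}+1
 \qquad\text{for all }T.
\]
The additive $1$ can be dropped: by \eqref{eq:super} we have
$F_{G\cup B}(T)\le F_{G\cup B}(kT)/k$, and we let $k\to\infty$. Finally, since
$|B|\le|G|$ and $8e^{-8}\le1$,
\[
 \e=e^{-8}\Bigl(\frac{|B|}{|G|}\Bigr)^{8e^{-8}}
 \ge e^{-8}\,\frac{|B|}{|G|}
 \ge e^{-8}\ln\Bigl(1+\frac{|B|}{|G|}\Bigr)=\rho(|G\cup B|)-r .
\]
Thus $G\cup B$ satisfies \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hst}]
Choose $h$ such that $S$ is an $h$-cluster, and let $\sigma$ consist of $T$
independent $h$-rounds on $S$. Let $A$ be a randomized online algorithm. Apply
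Lemma~\ref{lem:online} to each round, for each outcome of the random bits of
$A$. Together with Lemma~\ref{lem:offline} this gives
\begin{equation}\label{eq:final}
 \E[\cost_A(\sigma)]\ge\frac{9^h\,T}{22},\qquad
 \E[\cost_{\OPT}(\sigma)]\le\frac{9^h\,T}{\rho(|S|)}+9^h ,
\end{equation}
where the last term pays for reaching the best initial point. Let
$T\to\infty$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{A Lower Bound for $K$-server}\label{sec:servers}

A footnote in \cite{BBM06} observes that the tasks used there can be made
infinite at a constant-factor loss. The same holds for our adversary. With the
standard device of repeated requests, this recovers the $K$-server bound of
\cite{BCR23}.

\begin{theorem}\label{thm:servers}
On any metric space with at least $K+1$ points, every $r$-competitive
randomized $K$-server algorithm has $r=\Omega(\log K)$.
\end{theorem}

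\begin{proof}
Take a set $X$ of $K+1$ points. By Theorem~\ref{thm:ramsey}, after rescaling,
it has a clustered subspace $S$ with $|S|\ge\sqrt{K+1}>1$. At the price of an
additive constant, assume that the servers initially cover all of $X$ except
for one point of $S$. By postponing moves, assume that the online algorithm
moves a server only to bring it to an uncovered request. Under requests in $X$
it then leaves exactly one point of $X$ uncovered, the \emph{hole}, and its
cost is the distance travelled by the hole.

Let $h$ and $\sigma$ be as in \eqref{eq:final}, and choose an integer $L$ such
that any $L$ moves between distinct points of $X$ cost at least $9^h$. Replace
each task $(x,\delta)$ of $\sigma$ by a block of $L$ passes, each requesting
all points of $(X\setminus S)\cup\{x\}$.

Every task $(x,\delta)$ comes from a singleton child of a cluster with at least
two points. So $\delta\le9^h$, and $S$ has another point within $9\delta$ of
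$x$. Let the offline hole follow an optimal solution for $\sigma$, stepping to
that other point and back instead of paying $\delta$. This costs at most
$18\cost_{\OPT}(\sigma)$.

Next, define an online MTS algorithm $A$ on $S$. For each task it simulates
the block, and moves to the last point of $S$ that the online hole has
occupied. By the triangle inequality, $A$ travels no farther in total than the
hole. Once the hole is in $S\setminus\{x\}$, it stays put for the rest of the
block. So if $A$ pays $\delta$ at $x$, the hole moved in every pass, at total
cost at least $9^h\ge\delta$. Hence $\cost_A(\sigma)$ is at most twice the cost
of the online servers. Now \eqref{eq:final} gives
$r\ge\rho(|S|)/(22\cdot2\cdot18)$.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

The order of growth in Theorem~\ref{thm:main} is optimal, but the constants
were chosen to keep the calculations short. It would be interesting to find
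the best leading constant, and in particular to know whether the uniform space
is asymptotically the easiest one.

The randomized competitive ratio of MTS is $O(\log^2n)$ on every
space~\cite{BCLL19}, and some spaces attain this order~\cite{BCR23}. Since
HSTs admit $O(\log n)$-competitive algorithms~\cite{BCLL19}, an argument that
passes to a clustered subspace cannot detect these harder spaces.

\end{document}
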